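# Nonadiabatic transitions near a critical point for any number of spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ferromagnet of $N$ spins with all-to-all couplings acquires exponentially few excitations when it is swept slowly past a critical point. The known asymptotic formulas take either the thermodynamic or the adiabatic limit first, and their prefactors are different. We derive a single formula for the nonlinear Landau-Zener (nLZ) model that is asymptotically exact for slow sweeps at every $N$ and every subcritical ferromagnetic coupling. Its exponent is the Dykhne integral of the many-body gap. Its prefactor is a ratio of Gamma functions, which we find by matching to a solvable model of a logarithmic gas. For many spins, the power of the sweep rate $\beta$ in the prefactor depends on $N\beta$, and the mean field result requires $N\gg\beta^{-1}\ln\beta^{-1}$.

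## I. Introduction

In a system with a few levels, a slow sweep produces excitations with the probability given by the Dykhne formula, whose prefactor is generically one [1]. In a large system, the number of excitations $n_{ex}$ must instead be proportional to the number of particles $N$. The adiabatic and thermodynamic limits therefore lead to different prefactors.

Sinitsyn, Sadhasivam and Suzuki [2] considered the nLZ model with $N\to\infty$ taken first. For a passage near the critical point at a rate $\beta$, they found

$$
P_{ex}\equiv n_{ex}/N\propto\beta^{\nu}e^{-f/\beta},\qquad \nu=1. \tag{1}
$$

Their $f$ differs from the one obtained earlier by Liu *et al.* [3]. Recently, Rivera Orona, Punoševac and Sinitsyn [4] used a classical field theory near the critical point. They recovered $\nu=1$ and the exponent of Ref. [3], and estimated the prefactor in a harmonic approximation. Their simulations at $N=60$ showed finite-size deviations that this theory does not describe. Other work at finite $N$ examined the order of the two limits [5] and an independent crossing approximation, which is inaccurate at subcritical coupling [6].

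In this article, we treat the full quantum problem. Let $g$ be the transverse field and $\kappa$ the coupling in units of its critical value. We find

$$
\boxed{\;n_{ex}\simeq\left[\frac{\Gamma^*(b)}{\Gamma^*(Nb)}\right]^2e^{-2S_N/\beta},\qquad b=\frac{g^2\kappa\sqrt{1-\kappa^{2/3}}}{N\beta},\;} \tag{2}
$$

where

$$
\Gamma^*(z)\equiv\frac{\Gamma(z)}{\sqrt{2\pi}\,z^{z-1/2}e^{-z}},\qquad S_N\equiv\int_0^{y_*}(E_1-E_0)\,dy. \tag{3}
$$

Here $E_0$ and $E_1$ are the two lowest levels at an imaginary longitudinal field $iy$, and $y_*$ is the point at which they merge. The ratio of the two sides of Eq. (2) tends to one as $\beta/g^2\to0$, uniformly in $N\ge1$ and in $0\le\kappa\le\kappa_0$, for any $\kappa_0<1$. We also evaluate $S_N$ explicitly for weak coupling and for large $N$.

The results of Secs. II B and III are exact. The link between the spin model and the solvable model is derived by matched asymptotic expansions, as is customary for the Dykhne formula. We give the orders of the neglected terms but do not prove bounds on the remainders.

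## II. The nonlinear Landau-Zener model

We set $g=1$; it is restored by $\beta\to\beta/g^2$. With $Z=\sum_j\sigma_j^z$ and $X=\sum_j\sigma_j^x$, the Hamiltonian is

$$
H=hZ-X-\frac{\kappa}{2N}Z^2,\qquad h=\beta t. \tag{4}
$$

The sign of the transverse field is immaterial. Each pair of spins is counted once, which gives the mean field equations of Ref. [2] and the critical value $\kappa=1$. All spins point up as $t\to-\infty$, and $n_{ex}$ is the average number still up as $t\to+\infty$. We abbreviate

$$
c=\kappa^{1/3}=\cos\theta_c,\qquad s=\sqrt{1-\kappa^{2/3}}=\sin\theta_c,
$$

so that $b=\kappa s/(N\beta)$.

### A. Polynomial representation

The state remains symmetric under permutations of the spins. We represent it by

$$
\Psi(\theta)=\sum_{\sigma}\psi(\sigma)\,e^{-i\theta\sum_j\sigma_j/2}\propto\prod_{j=1}^N\sin\frac{\theta-\theta_j}{2}.
$$

Then $Z=2i\partial_\theta$ and $X=N\cos\theta-2\sin\theta\,\partial_\theta$. For $h=iy$, the Schrödinger equation reads

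$$
-\beta\partial_y\Psi=L\Psi,\qquad L\equiv-H=-\frac{2\kappa}{N}\partial_\theta^2-2(\sin\theta-y)\partial_\theta+N\cos\theta. \tag{5}
$$

As in the effective potential method for spins [7], we remove the first derivative by writing $\Psi=\exp[N(\cos\theta+y\theta)/(2\kappa)]\,\phi$:

$$
-\beta\partial_y\phi=\left[-\frac{2\kappa}{N}\partial_\theta^2+NU+\cos\theta+\frac{N\beta}{2\kappa}\theta\right]\phi,\qquad U=\frac{(\sin\theta-y)^2}{2\kappa}+\cos\theta. \tag{6}
$$

The term proportional to $\beta$ is absent from the eigenvalue problem.

For large $N$, the lowest states are oscillator states at a stationary point of $U$, with the displacement taken along the imaginary direction. Since $U'=\kappa^{-1}\cos\theta\,[Y(\theta)-y]$, this point and the gap $\omega=\sqrt{4\kappa U''}$ are given by

$$
y=Y(\theta)\equiv\sin\theta-\kappa\tan\theta,\qquad \omega=2\sqrt{\cos^2\theta-\kappa/\cos\theta}. \tag{7}
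$$

The ground state has $|{\rm Re}\,\theta|<\pi/2$, where $\omega$ vanishes only at $\theta=\pm\theta_c$. The corresponding field, $y_c=s^3$, is the Yang-Lee edge.

### B. Energy degeneracy

Let $N$ be arbitrary and $\kappa>0$. Evaluating Eq. (5) at the zeros of $\Psi$, we find

$$
\beta\frac{d\theta_j}{dy}=\frac{\partial\mathcal W}{\partial\theta_j},\qquad
\mathcal W=2\sum_j(\cos\theta_j+y\theta_j)-\frac{4\kappa}{N}\sum_{i<j}\ln\left|\sin\frac{\theta_i-\theta_j}{2}\right|. \tag{8}
$$

The zeros are thus repelling charges in a tilted periodic potential, as in the Stieltjes picture of the static problem [8]. Equilibria of the charges are eigenstates. The zeros are local coordinates for the state up to a factor, so the Hessian of $\mathcal W$ at level $m$ has eigenvalues $E_n-E_m$, $n\ne m$.

At $y=0$ the global minimum of $\mathcal W$ is the nondegenerate ground state. It continues to larger $y$ as long as the Hessian is positive. The charges cannot collide, because an eigenfunction of the second order operator $L$ has no double zeros. Summing the equilibrium conditions gives $\sum_j\sin\theta_j=Ny$, so the minimum must disappear at some $y_*\le1$.

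The off-diagonal elements of the Hessian are negative. By the Perron-Frobenius theorem, its lowest eigenvalue $E_1-E_0$ is simple and has a positive eigenvector. Hence exactly two levels meet at $y_*$. They form a Jordan block, because $H$ is tridiagonal with nonzero couplings. The tilt acts along $(1,\dots,1)$, which is not orthogonal to the positive eigenvector, so $y_*$ is a square root branch point.

We also need the spectrum away from the imaginary axis. The Lee-Yang theorem for quantum ferromagnets [9] states that ${\rm Tr}\,e^{-uH}\ne0$ for $u>0$ and ${\rm Re}\,h\ne0$. By Vitali's theorem, $-u^{-1}\ln{\rm Tr}\,e^{-uH}$ then converges in each half-plane, as $u\to\infty$, to the analytic continuation of $E_0(h)$. This implies ${\rm Re}(E_n-E_0)\ge0$. The function $\max_{n\neq0}{\rm Re}(E_0-E_n)$ is subharmonic and negative for real $h$, so the maximum principle makes the inequality strict:

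$$
{\rm Re}(E_n-E_0)>0\qquad\text{for } {\rm Re}\,h\ne0,\quad n\neq 0. \tag{9}
$$

### C. Adiabatic basis

The matrix $H$ is symmetric also at complex $h$, so the eigenvectors normalized by $v_n^Tv_n=1$ are parallel transported. The two lowest adiabatic solutions are

$$
u_n=v_n\exp\left(\frac1\beta\int_{y_*}^yE_n\,dy\right),\qquad n=0,1. \tag{10}
$$

Up to a sign, $u_1$ is the continuation of $u_0$ around $y_*$. This property fixes their relative normalization in any representation.

Let $\Psi_-$ and $\Psi_+$ be the exact solutions that become the ground state as $t\to-\infty$ and $t\to+\infty$. At large $|h|$ they keep this form in the upper left and upper right quadrants, respectively, where they are the most recessive solutions.

From there we descend along the lines ${\rm Re}\,h={\rm const}$. By Eq. (9), all other levels are damped relative to the ground state on these lines. Each solution therefore follows the ground state throughout its quadrant and on the segment $0\le y<y_*$, except close to $y_*$. No other degeneracy point can contribute.

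On the segment, $\Psi_-$ and $\Psi_+$ have the same adiabatic expansion. Their difference is created near $y_*$, and only its least damped part survives further down:

$$
\Psi_-\propto\Psi_++Cu_1,\qquad\Psi_+\simeq u_0. \tag{11}
$$

The adiabatic corrections to $u_1/u_0$ have relative order $1/\mathcal A$, where $\mathcal A=\beta^{-1}\int_y^{y_*}(E_1-E_0)\,dy$.

At large $N$, Eq. (11) should be read as an expansion of the logarithm. With $\Psi=e^{N\Phi}$, Eq. (5) becomes

$$
-\beta\partial_y\Phi=\cos\theta-2(\sin\theta-y)\Phi'-2\kappa\Phi'^2-\frac{2\kappa}{N}\Phi''. \tag{12}
$$

The number $N$ enters only through the last term. Away from the zeros of $\Psi$ and from the edge, the adiabatic series for $\Phi$ thus has coefficients that remain finite as $N\to\infty$. The linearization of Eq. (12) is solved by the ratios of solutions of Eq. (5), so

$$
\ln(\Psi_-/\Psi_+)\simeq{\rm const}+Cu_1/u_0.
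$$

Corrections that grow with $N$ are common to $u_0$ and $u_1$ and cancel in this ratio.

At $y=0$ the $v_n$ are real unit vectors, and $u_1$ is smaller than $u_0$ by the factor $e^{-S_N/\beta}$. The subsequent evolution in real time is adiabatic. As $t\to+\infty$ we obtain $\Psi_-\propto\Psi_+\exp(A\sqrt Ne^{-i\theta})$, with $|A|=|C|e^{-S_N/\beta}$. This describes an amplitude $A/\sqrt N$ for each spin to remain up. Hence,

$$
n_{ex}\simeq|C|^2e^{-2S_N/\beta}. \tag{13}
$$

### D. Vicinity of the degeneracy point

The constant $C$ is determined in the small region where $\mathcal A\lesssim1$. We now show that in this region the nLZ model has the same limiting form as the equation

$$
b^{-1}\partial_T\Psi=K\Psi,\qquad K=-\partial_x^2+(x^2-T)\partial_x-Nx, \tag{14}
$$

for polynomials of degree at most $N$, with the same $N$ and $b$. Any sequence of parameters with $\beta\to0$ has a subsequence in one of three regimes, so it is enough to consider these.

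**(a) $Nb$ is bounded.** Then $\kappa=O(\beta)$ and $s\to1$. We extract the factor $\cos^N(\theta/2-\pi/4)$ from $\Psi$ and set

$$
\tan\left(\frac\theta2-\frac\pi4\right)=\frac{ax}{2},\qquad y=1-\frac{a^2T}{2},\qquad a^3=\frac{2\kappa}{N}.
$$

With $J_-=\partial_x$ and $J_+=x^2\partial_x-Nx$, we have exactly

$$
\frac La=K-\frac{a^2}{4}\left(TJ_++J_+J_-+J_-J_+\right)-\frac{a^4}{16}J_+^2, \tag{15}
$$

and $-(\beta/a)\partial_y=(s/b)\,\partial_T$. In the nonadiabatic region, $x^2\sim T\sim b^{-2/3}$, $J_+\sim Nx$ and $J_-\sim N/x$. The terms after $K$ have relative order $a^2b^{-2/3}\sim\beta^{2/3}$, and we arrive at Eq. (14).

**(b) $b$ is bounded and $Nb\to\infty$.** Then $N\to\infty$, and we expand Eq. (6) near the edge. Using $Y''(\theta_c)=-3s$, and omitting terms independent of $\theta$,

$$
U\simeq\frac c\kappa\left[(y_c-y)(\theta-\theta_c)-\frac s2(\theta-\theta_c)^3\right].
$$

The substitution

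$$
\theta-\theta_c=\ell z,\qquad y_c-y=\frac{s\ell^2}{2}\tau,\qquad\ell=c\left(\frac{4}{sN^2}\right)^{1/5}
$$

leads to

$$
b^{-1}\partial_\tau\phi=\left(-\partial_z^2+\tau z-z^3\right)\phi. \tag{16}
$$

This step produces the value of $b$ in Eq. (2).

The nonadiabatic region is now $z^2\sim\tau\sim b^{-4/5}$. The omitted terms of $U$ have relative order $|\theta-\theta_c|/(sc)\sim(s^3Nb)^{-2/5}$, which tends to zero. Near $\kappa=1$, its smallness means $\beta\ll(1-\kappa)^2$. At leading order, the last two terms in Eq. (6) only shift the origin of $\tau$, which does not change $C$.

In Eq. (14) we substitute $\Psi=e^{(x^3/3-Tx)/2}\phi$ and find

$$
b^{-1}\partial_T\phi=\left[-\partial_x^2+\tfrac14(x^2-T)^2-Mx+\frac{x}{2b}\right]\phi,\qquad M\equiv N+1. \tag{17}
$$

Without the last term, the potential is stationary at $x=-r$, where $T=r^2+M/r$. This point disappears at $r_c=(M/2)^{1/3}$. Setting $x+r_c=r_c^{-1/5}z$ and $T-3r_c^2=r_c^{-2/5}\tau$, we again obtain Eq. (16), with corrections of relative order $(Nb)^{-2/5}$. The last term of Eq. (17) is another shift of $\tau$.

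The boundary conditions in $z$ also coincide. At large $|z|$ we have $\phi'/\phi\simeq\pm(-z)^{3/2}$. In both models the zeros of the low eigenstates are real and fill the oscillatory region $z>0$. A positive density of zeros requires ${\rm Im}(\phi'/\phi)<0$ just above this region, which selects the minus sign. Thus $\phi$ decays along $\arg z=\pm3\pi/5$. Equation (16) is then the driven $PT$-symmetric cubic oscillator [10], also known as the quantum Painlevé I equation [11].

**(c) $b\to\infty$.** In the scaled equations, $1/b$ is the adiabatic parameter. At fixed $N$ and $\kappa$ it is simply proportional to $\beta$. The nonadiabatic region shrinks onto the square root point, where the other levels are separated by a finite gap. Both models reduce to the Airy equation, and both have $|C|=1$ [1].

In each regime we match at a distance from $y_*$ where $\mathcal A\to\infty$ so slowly that its product with the neglected relative terms vanishes. The adiabatic and local approximations hold there simultaneously.

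The argument of Sec. II C applies to Eq. (14) as well. After the rescaling $x\propto N^{1/3}$, $T\propto N^{2/3}$, its logarithmic form has the structure of Eq. (12), with $1/(Nb)$ in place of $\beta$. We may therefore read off $C$ from Eq. (14) at $T\to\infty$.

## III. Solvable model: cubic logarithmic gas

Equation (14) is the Schrödinger equation of the quantum Painlevé II system, for which Nagoya found integral solutions [12]. We evaluate them by placing one charge on a potential barrier, as in instanton calculations for matrix models [13].

### A. Integral solution

Define

$$
W=\sum_{j=1}^N\left(\frac{\lambda_j^3}{3}-T\lambda_j\right)-2\sum_{i<j}\ln(\lambda_j-\lambda_i),\qquad\Pi=\prod_{j=1}^N(x-\lambda_j). \tag{18}
$$

Partial fractions give the identity

$$
\sum_j\frac{\Pi}{x-\lambda_j}\,\frac{\partial W}{\partial\lambda_j}=\Big(K-\sum_j\lambda_j\Big)\Pi. \tag{19}
$$

After multiplication by $e^{-bW}$, each term on the left is a total derivative in $\lambda_j$. Since $\partial_TW=-\sum_j\lambda_j$, Eq. (14) is solved by

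$$
\Psi_\pm=\int_{\gamma_\pm}e^{-bW}\,\Pi\,d^N\lambda. \tag{20}
$$

The charges are ordered along the contour $\gamma_\pm$, which runs from $\infty e^{\pm2\pi i/3}$ to $+\infty$. There are no boundary terms for $b>0$.

For large $T$ with $0\le\pm\arg T\le2\pi/3$, the integral is dominated by all charges sitting near $\sqrt T$. It is then the ground state solution, and it is the most recessive one at $\arg T=\pm2\pi/3$. These are the local boundary conditions for $\Psi_\pm$ in Sec. II C.

By Eq. (19), a critical point of $W$ gives an eigenvector $\Pi$ of $K$ with eigenvalue $e=\sum_j\lambda_j$. The reasoning of Sec. II B shows that the local minimum of $W$ merges with a saddle at a square root point $T_*$. At large $T$, the minimum has all charges in the well at $\sqrt T$, whereas the saddle has one charge on the barrier at $-\sqrt T$.

The integration by parts holds order by order in the saddle point expansion in $1/b$. The adiabatic solutions, including their transport factors, are therefore

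$$
u_n=(2\pi/b)^{N/2}\,|\det W''|^{-1/2}\,e^{-bW}\,\Pi, \tag{21}
$$

evaluated at the minimum for $n=0$ and at the saddle for $n=1$. These points are exchanged on going around $T_*$, so the normalization agrees with Eq. (10) up to a phase.

### B. The exponential prefactor

For $T>0$, deform $\gamma_\pm$ into the steepest descent half-line that ends at $-\sqrt T$, followed by the real half-line $[-\sqrt T,\infty)$. Split the integral according to the number of charges on the complex part.

The terms with no such charge are identical in $\Psi_+$ and $\Psi_-$. In the difference $\Psi_--\Psi_+$, the terms with one such charge combine into a full steepest descent integral across the barrier. Each further charge costs another factor $e^{-4bT^{3/2}/3}$, up to a power of $T$.

As $T\to\infty$, the well and the barrier become parabolic, with curvatures $\pm\Omega$, where $\Omega=2\sqrt T$. The barrier integral then equals its saddle point value. The $n$ charges in the well give Mehta's integral [14]:

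$$
\int_{\mu_1<\dots<\mu_n}e^{-b\Omega\sum_j\mu_j^2/2}\prod_{i<j}(\mu_j-\mu_i)^{2b}\,d^n\mu
=\frac{(2\pi)^{n/2}}{(b\Omega)^{n/2+bn(n-1)/2}}\prod_{j=1}^n\frac{\Gamma(jb)}{\Gamma(b)}.
$$

The right side can be rewritten as

$$
\left(\frac{2\pi}{b\Omega}\right)^{n/2}\frac{e^{-bw_n}}{\sqrt{n!}}\,R_n,\qquad R_n=\prod_{j=1}^n\frac{\Gamma^*(jb)}{\Gamma^*(b)}, \tag{22}
$$

where $w_n=\frac12n(n-1)(1+\ln\Omega)-\sum_{j=1}^nj\ln j$.

Since $R_n\to1$ as $b\to\infty$, the factor multiplying $R_n$ is the saddle point value of the integral, and $w_n$ is the minimal energy of the charges. Consequently, $\Psi_+\simeq R_Nu_0$ and $\Psi_--\Psi_+\simeq\pm iR_{N-1}u_1$. For all $N$ and $b>0$, this gives exactly

$$
|C|=\frac{R_{N-1}}{R_N}=\frac{\Gamma^*(b)}{\Gamma^*(Nb)}. \tag{23}
$$

Equations (13) and (23) together yield the main result, Eq. (2).

### C. The Dykhne integral

Along a critical point, $dW/dT=-e$. The Dykhne integral is thus the difference of the two critical values of $W$. At large $T$ it equals $\frac43T^{3/2}-2(N-1)\ln\Omega+w_{N-1}-w_N+o(1)$, that is,

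$$
\int_{T_*}^T(e_0-e_1)\,dT=\frac43T^{3/2}-3(N-1)\ln\Omega-(N-1)+N\ln N+o(1). \tag{24}
$$

## IV. The number of nonadiabatic excitations

### A. Known limits

We have $\Gamma^*(z)\to1$ as $z\to\infty$, and $\Gamma^*(z)\simeq(2\pi z)^{-1/2}$ as $z\to0$. Equation (2) therefore gives the Landau-Zener results $e^{-\pi/\beta}$ for $N=1$ and $Ne^{-\pi/\beta}$ for $\kappa\to0$. For $\beta\to0$ at fixed $N$ and $\kappa>0$, it becomes the Dykhne formula.

If $N\to\infty$ is taken first, then

$$
P_{ex}\simeq\frac{e^{-2S_\infty/\beta}}{2\pi B\,\Gamma^*(B)^2},\qquad B\equiv Nb=\frac{\kappa s}{\beta}, \tag{25}
$$

where, by Eq. (7),

$$
S_\infty=\int_0^{y_c}\omega\,dy=2\int_0^{\theta_c}\frac{(\cos^3\theta-\kappa)^{3/2}}{\cos^{5/2}\theta}\,d\theta. \tag{26}
$$

This is the exponent of Refs. [3,4]. Near the critical point, $S_\infty\simeq\frac{\pi\sqrt6}{8}(1-\kappa)^2$.

Reference [2] holds the mean field at its adiabatic value, and so integrates the single spin splitting $2\cos\theta$ instead of $\omega$. The response of the mean field is linear in the excitation amplitude and cannot be dropped. This explains the disagreement with Ref. [3].

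For $B\gg1$, the prefactor in Eq. (25) is $\beta/(2\pi\kappa s)$. Its dependence on $\beta$ and $\kappa$ is the one found in Ref. [2]. The constant $1/(2\pi)$ replaces $\pi/12$ in Ref. [2] and, in our notation, $\pi/30$ in Ref. [4]. The factor $\Gamma^*(B)^{-2}$ replaces the interpolation to small $\kappa$ that Ref. [2] introduced by hand.

This limit can be checked without using Sec. III. For $b\to0$, Eq. (16) describes the classical motion $d^2z/d\tau^2=2b^2(\tau-3z^2)$. With $z=-\alpha w$, $\tau=3\alpha^2\zeta$ and $\alpha^5=1/(9b^2)$, it becomes the Painlevé I equation $w^2-w''/6=\zeta$. Its two tritronquée solutions with $w\simeq\sqrt\zeta$ differ by [15]

$$
|\delta w|\simeq\frac{3^{1/4}}{2\sqrt\pi}\,\zeta^{-1/8}e^{-8\sqrt3\,\zeta^{5/4}/5}.
$$

The exponential here is $e^{-\mathcal A}$. The oscillator has mass $1/2$ and frequency $2(3\tau)^{1/4}$, so $|C|^2e^{-2\mathcal A}=2(3\tau)^{1/4}\alpha^2|\delta w|^2$. This gives $|C|^2=1/(2\pi b)$, in agreement with Eq. (23).

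### B. Weak interactions

Let $N$ be fixed and $\kappa\to0$. Away from $y=1$, first order perturbation theory gives

$$
E_1-E_0=2\sqrt{1-y^2}-\frac{\kappa(N-1)}{N}\left(\frac{3}{1-y^2}-2\right).
$$

Near $y=1$, Eq. (15) shows that the contribution to $S_N$ is $\kappa/N$ times Eq. (24). The matching point drops out of the sum, leaving

$$
S_N=\frac\pi2-\frac{\kappa(N-1)}{N}\left(\ln\frac{32}{\kappa}-1\right)+\frac\kappa N\ln N+o(\kappa). \tag{27}
$$

For $\kappa=O(\beta)$, Eq. (2) then takes the closed form

$$
n_{ex}\simeq N\,\frac{\Gamma(1+b)^2}{\Gamma(1+Nb)^2}\left(\frac{32}{e^2\beta}\right)^{2(N-1)b}e^{-\pi/\beta},\qquad b\simeq\frac{\kappa}{N\beta}. \tag{28}
$$

Interactions as weak as $\kappa\sim\beta$ already enhance the excitations by a power of $1/\beta$.

### C. Many spins

Now let $\kappa$ be fixed and $N$ large. Consider an operator $-D\partial^2+\mathcal V$, and let $\mathcal V_n$ be the derivatives of $\mathcal V$ at its stationary point. Anharmonic perturbation theory with an imaginary displacement gives the gap

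$$
\Delta=\sqrt{2D\mathcal V_2}+D\left(\frac{5\mathcal V_3^2}{12\mathcal V_2^2}-\frac{\mathcal V_4}{4\mathcal V_2}\right)+\dots \tag{29}
$$

The integral of the second term diverges logarithmically at the edge. We fix its cutoff using the solvable model.

For Eq. (17), we have $D=1$, $\mathcal V_2=2r^2-M/r$, $\mathcal V_3=-6r$ and $\mathcal V_4=6$. In terms of $v=2r^3/M$,

$$
\Delta\,dT=dI+\tfrac52\,d\ln(v-1)-\tfrac12\,d\ln v,\qquad I\equiv\frac{2M}{3}\int_1^v(1-1/v)^{3/2}\,dv.
$$

At large $T$, $I\simeq\frac43T^{3/2}-M-3M\ln\Omega+M\ln M$ and $v\simeq\Omega^3/(4M)$. Comparison with Eq. (24) fixes the integration constant to be $1+\ln(16M)$, up to $O(1/N)$.

Near the edge, $I\simeq\frac{4M}{15}(v-1)^{5/2}$. We thus obtain a property of the cubic oscillator (16) itself:

$$
\int_{\tau_*}^\tau\Delta\,d\tau=I+\ln(60I)+1+o(1),\qquad I\to\infty. \tag{30}
$$

Here $\tau_*$ is the branch point, and $I$ is the integral of the harmonic gap from the classical edge.

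In the nLZ model, $D=2\kappa/N$ and $\mathcal V=NU+\cos\theta$. The first term of Eq. (29) is $\omega$ with $\kappa$ replaced by $\kappa(1+1/N)$, which adds $\kappa S_\infty'(\kappa)/N$ to $S_N$. At the stationary point,

$$
U_2=\frac{\cos^3\theta-\kappa}{\kappa\cos\theta},\qquad U_3=-\frac{3\sin\theta\cos\theta}{\kappa},\qquad U_4=\frac{3-7\cos^2\theta}{\kappa}+\frac1{\cos\theta}.
$$

The second term of Eq. (29), multiplied by $dy$, is therefore

$$
\frac\kappa N\left[-\frac52\sin\theta\;d\ln(\cos^3\theta-\kappa)+\left(\frac{7\cos^2\theta-3}{2\cos\theta}-\frac{\kappa}{2\cos^2\theta}\right)d\theta\right].
$$

The vicinity of the edge contributes $\kappa s/N$ times Eq. (30), with $60I=16Ns^{-2}(\cos^3\theta/\kappa-1)^{5/2}$. After an integration by parts, the divergent logarithms cancel:

$$
S_N=S_\infty+\frac{\kappa s}{N}\left(1+\ln\frac{N\Lambda}{\kappa s}\right)+o(1/N), \tag{31}
$$

where

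$$
\ln\Lambda=\ln\frac{16\kappa}{s}+\frac{7-c^2}{2}+\frac1s\left[S_\infty'(\kappa)-\frac32\,{\rm artanh}\,s+\frac52\int_0^{\theta_c}\cos\theta\,\ln\left(\frac{\cos^3\theta}{\kappa}-1\right)d\theta\right]. \tag{32}
$$

As $\kappa\to0$, Eq. (32) gives $\Lambda\to32e^{-2}$, in agreement with the $1/N$ term of Eq. (27). Near the critical point, $\Lambda\simeq256\sqrt6\,e^{-7/2}(1-\kappa)^2$. The correction in Eq. (31) is positive at large $N$, so it resembles an upward shift of the critical coupling. A shift of this sign was reported in Ref. [4].

Finally, for $\beta\to0$ with $b$ bounded, Eqs. (2) and (31) give

$$
P_{ex}\simeq\frac{\beta}{2\pi\kappa s}\;\Gamma(1+b)^2\left(\frac\beta\Lambda\right)^{2b}e^{-2S_\infty/\beta}. \tag{33}
$$

## V. Conclusion

We derived the number of excitations in the subcritical nLZ model without a mean field approximation and without fixing the order of the limits $N\to\infty$ and $\beta\to0$. The Lee-Yang theorem singles out one degeneracy point in the upper half-plane of time. Near this point, the spin dynamics reduces to that of a solvable logarithmic gas. Our findings are:

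(i) The prefactor of the Dykhne exponent is $[\Gamma^*(b)/\Gamma^*(Nb)]^2$. It connects the values $1$ for the strictly adiabatic limit, $N$ for independent spins, and $N\beta/(2\pi\kappa s)$ for the mean field regime.

(ii) The power $\nu=1$ in Eq. (1) is one member of a continuous family. When $\beta\to0$ at fixed $N\beta$, Eq. (33) gives $\nu=1+2b$.

(iii) The mean field formula overestimates the excitation probability unless $N\gg(\kappa s/\beta)\ln(\Lambda/\beta)$. At fixed $b$, the overestimate grows without bound as $\beta\to0$.

We have not treated the critical window $(1-\kappa)^2\lesssim\beta$ or antiferromagnetic couplings.
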